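# LINEAR RELATIONS IN THE EXTENDED MODULAR OPERAD

Claude

*Autonomous unpublished manuscript*

**Abstract.** In [LoMa2], Losev and Manin proved that the combinatorial homology of a painted set is a free module of rank one over its combinatorial cohomology, with an explicit multiplication table. We give a short self-contained proof, valid over any commutative ring. It consists in choosing a suitable basis of a face ring. We also rederive the functoriality of these modules and the description of algebras over the operad which they form.

## §0. Introduction and summary

This note concerns the combinatorial part of the theory developed by A. Losev and Yu. Manin in [LoMa1], [LoMa2]. We first recall their theorem and the known approaches to it, and then describe our argument.

**0.1. The theorem.** Let $S$ be a finite set of white and black labels. The (co)homology of the moduli space $\overline L_{0,S}$ of painted stable curves of genus zero has two combinatorial models. The ring $H^*_S$ is generated by boundary divisors, subject to linear and quadratic relations of Keel's type. The space $H_{*S}$ is spanned by stable trees, subject to the *standard relations* at their vertices.

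The main result of [LoMa2] is Theorem 2.3, together with Corollary 2.3.1. It says that an explicit multiplication table makes $H_{*S}$ a free $H^*_S$–module of rank one. In particular, the standard relations exhaust the linear relations between boundary strata in $H^*_S$. On this result rests the identification of both models with the actual (co)homology in [Ma2].

**0.2. Earlier proofs.** They fall into three groups.

(i) *Construction of the action.* This is the method of [KoMaK] and [Ma1] for white labels, of [LoMa1] for two white labels, and of [LoMa2] in general. One defines operators on trees. One then verifies that they are independent of choices, preserve the standard relations, commute, and satisfy both kinds of ring relations. In [LoMa2] the second check involves twelve diagrams, and the next two refer to calculations in [LoMa1] and [Ma1].

(ii) *Geometry of moduli spaces.* Relations between strata were found by mixed Hodge theory in [Ge], by higher Chow groups in [BaSch], and for weighted curves in [Ce]. To return to the abstract ring, one also needs a presentation of the Chow ring: see [Ke], [KKL], [Ne].

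(iii) *Fans.* The ring $H^*_S$ is the Chow ring of a unimodular fan ([FeYu], [CHMR], [KKL]). For such rings an additive presentation follows from [FMSS], Theorem 1, and the toric ring presentation. A combinatorial proof is given by Amini and Piquerez in [AmPi], under the name of the localization lemma. See also the earlier paper [Am], where a relation is moved step by step through a filtration. This is the work closest to ours.

**0.3. The method.** We impose the quadratic relations first. This gives a face ring $A$, in which the monomials $m(\tau)$ of trees are obviously independent. The linear relations are given by certain forms $h_p$. Choose one such form for each vertex of each tree $\tau$. A triangular change of variables shows that the products
$$m(\tau)\cdot(\text{a monomial in the forms chosen for }\tau)$$
constitute a basis of $A$. An induction on the degree then shows that the ideal $(h_p)$ is spanned by the standard relations and the basis elements with a nonconstant second factor. This gives the theorem.

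Thus we construct no operators, so the verifications of (i) do not arise. We use no geometry, and we never have to examine how the terms of a given relation cancel.

Several ingredients are borrowed. The forms $h_p$ and the extra variable at the root come from the presentation in [FeYu]; cf. [KKL]. Filtration by supports is a standard tool. Bases of face rings made of face monomials times monomials in parameters occur in [KiKl] and [Ga]. The idea of working before the linear relations are imposed is an algebraic counterpart of Brion's presentation of equivariant Chow groups [Br]. No result of these papers, or of [LoMa2], is assumed below.

**0.4. Contents of the paper.** In §1 we give the definitions and rewrite them in terms of rooted trees. The theorem is stated and proved in §2. The last two sections are supplements, not needed for that proof. In §3 we treat contractions of trees ([LoMa2], Theorem 3.2). In §4 we treat $\mathcal L$–algebras ([LoMa2], Theorems 4.6.1 and 5.1.1), where one symmetry condition has to be added to the printed statements.

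## §1. Painted trees and their face ring

**1.1. Partitions and trees.** Fix a commutative ring $\mathbf k$ and a finite set $S$ whose elements are painted white or black. We assume that $|S|\ge 3$ and that at least two elements are white.

An unordered 2–partition $\sigma$ of $S$ is *stable* if each part has at least two elements, one of them white. We write $ij\sigma kl$ when $i,j$ lie in one part and $k,l$ in the other. A quadruple of distinct elements $i,j,k,l$ is *allowed* if the partitions $ij|kl$ and $kj|il$ are both stable. Equivalently, $i,k$ are white or $j,l$ are white. For such a quadruple, $\epsilon(\sigma;i,j,k,l)$ equals $1$ if $ij\sigma kl$, equals $-1$ if $kj\sigma il$, and is $0$ otherwise.

By a *tree* we mean a painted stable $S$–tree, up to isomorphism. Its tails are labeled bijectively by $S$, and halves of edges are painted white. For every vertex $v$, the set $F_\tau(v)$ of flags at $v$ must have at least three elements, at least two of them white.

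Each flag at $v$ starts a *branch*. The branch of a white flag carries a white label, as one sees by walking along white flags. Hence a quadruple of flags is allowed exactly when their branches carry an allowed quadruple of labels.

Cutting an edge $e$ produces a stable partition $\sigma_e$ of $S$, and we say that $\sigma_e$ *breaks $\tau$ at $e$*. A stable partition $\alpha$ of $F_\tau(v)$ produces a tree $\tau(\alpha)$ in which $v$ is replaced by an edge. The partition of $S$ defined by this new edge is said to *break $\tau$ at $v$ via $\alpha$*. The remaining stable partitions *do not break* $\tau$.

**1.2. Cohomology and homology.** The ring $H^*_S$ is the quotient of the polynomial ring $\mathbf k[l_\sigma]$, $\sigma$ stable, by the following elements, written for all allowed quadruples:
$$R_{ijkl}=\sum_\sigma\epsilon(\sigma;i,j,k,l)\,l_\sigma,\qquad\quad l_\sigma l_{\sigma'}\quad(ij\sigma kl,\ kj\sigma' il).\tag{1.1}$$
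The *good monomial* of a tree is $m(\tau)=\prod_e l_{\sigma_e}$.

Let $\mathcal M_S$ be the free $\mathbf k$–module with basis $\mu(\tau)$ indexed by trees. Let $J_S\subset\mathcal M_S$ be spanned by the *standard relations*
$$r(\tau,v;I,J,K,L)=\sum_\alpha\epsilon(\alpha;I,J,K,L)\,\mu(\tau(\alpha)).\tag{1.2}$$
Here $I,J,K,L$ is an allowed quadruple in $F_\tau(v)$, and $\alpha$ runs over the stable partitions of $F_\tau(v)$. Put $H_{*S}=\mathcal M_S/J_S$.

**1.3. Clusters.** Choose a white label $0$, the root, and put $N=S\setminus\{0\}$. A *cluster* is a subset of $N$ with at least two elements, one of them white. A *pair* is a cluster with exactly two elements. Taking the part which does not contain $0$, we identify stable partitions with clusters $X\ne N$. Two clusters *cross* if they intersect and neither contains the other.

Identify a vertex of a tree with the set of labels which it separates from the root. In this way *trees become the families $\tau$ of pairwise noncrossing clusters with $N\in\tau$*, and edges correspond to the members other than $N$. To recover the tree from the family, let the *inputs* of $v\in\tau$ be the maximal members properly contained in $v$, together with the remaining elements of $v$ taken as singletons. The inputs partition $v$, there are at least two of them, and at least one is white. They are the flags at $v$ other than the white flag leading to the root.

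Suppose that a cluster $X$ crosses no member of $\tau$, and let $v$ be the smallest member containing $X$. Then every input of $v$ which meets $X$ is contained in $X$. So either $X=v$, or $X$ breaks $\tau$ at $v$ via some $\alpha$, and $\tau(\alpha)=\tau\cup\{X\}$. Thus $X\neq N$ fails to break $\tau$ exactly when it crosses a member of $\tau$.

**1.4. The face ring.** Introduce one more variable $l_N$ and put
$$A=\mathbf k[\,l_X\mid X\text{ a cluster}\,]\,/\,(\,l_Xl_Y\mid X,Y\text{ cross}\,).$$
The monomials with pairwise noncrossing factors form a basis of $A$. Sorting them by their supports, we get
$$A=\bigoplus_\tau m(\tau)\,\mathbf k[\,l_v\mid v\in\tau\,],\qquad m(\tau)=\prod_{v\in\tau,\ v\ne N}l_v.\tag{1.3}$$
We may therefore regard $\mathcal M_S$ as a submodule of $A$, by setting $\mu(\tau)=m(\tau)$. For a pair $p$ put
$$h_p=\sum_{X\supset p}l_X,$$
and denote by $(h)$ the ideal of $A$ generated by all $h_p$.

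**1.4.1. Lemma.** *(a) Each $R_{ijkl}$ is a sum of differences $h_p-h_q$. Conversely, $h_p-h_q$ is a sum of forms $R_{abc0}$ with $a,b,c\in p\cup q$ and $b$ white.*

*(b) $H^*_S=A/(h)$.*

**Proof.** (a) Let $x$ be the characteristic function of a cluster $X$. The coefficient of $l_X$ in $R_{ijkl}$ is $(x_i-x_k)(x_j-x_l)$; for $X=N$ this is zero, as it should be. Hence
$$R_{ijkl}=h_{ij}-h_{jk}+h_{kl}-h_{li},$$
where the two terms involving $0$, if any, are omitted. They have opposite signs, so the first claim follows. In particular, $R_{abc0}=h_{ab}-h_{bc}$. For the converse, write $p=\{i,j\}$ and $q=\{k,l\}$ with $j,k$ white. Now use the chain $\{i,j\},\{j,k\},\{k,l\}$, omitting the middle term if $j=k$.

(b) The products in (1.1) are exactly the $l_Xl_Y$ with $X,Y$ crossing. Indeed, if $ij\sigma kl$ and $kj\sigma' il$, each part of $\sigma$ meets each part of $\sigma'$. Conversely, for crossing $X,Y$ take $i\in X\setminus Y$, $j\in X\cap Y$, $k\in Y\setminus X$ and $l=0$. Either $j$ can be chosen white, or both $i$ and $k$ can.

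Finally, one relation $h_p=0$ eliminates $l_N$. By (a), the remaining relations $h_q-h_p=0$ are equivalent to the linear relations (1.1). ∎

## §2. Homology as a module over cohomology

**2.1. The multiplication table.** The prescriptions of [LoMa2], 2.2, are the following:
$$l_\sigma\mu(\tau)=0\quad\text{if }\sigma\text{ does not break }\tau,\tag{2.1}$$
$$l_\sigma\mu(\tau)=\mu(\tau(\alpha))\quad\text{if }\sigma\text{ breaks }\tau\text{ at a vertex via }\alpha,\tag{2.2}$$
$$l_\sigma\mu(\tau)=-\sum_{\alpha:\,IJ\alpha e_1}\mu(\tau(\alpha))-\sum_{\beta:\,e_2\beta KL}\mu(\tau(\beta))\quad\text{if }\sigma=\sigma_e.\tag{2.3}$$
In (2.3), $e_1,e_2$ are the halves of the edge $e$, attached to the vertices $v_1,v_2$. The sums run over stable partitions of $F_\tau(v_1)$ and $F_\tau(v_2)$ respectively. The flags $I,J\in F_\tau(v_1)\setminus\{e_1\}$ and $K,L\in F_\tau(v_2)\setminus\{e_2\}$ form an arbitrary allowed quadruple. One always exists, since $J$ and $L$ can be taken white.

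**2.2. Theorem.** *(i) The map $\mu(\tau)\mapsto m(\tau)$ induces an isomorphism of $\mathbf k$–modules $H_{*S}\to H^*_S$.*

*(ii) Formulas (2.1)–(2.3) define an action of $H^*_S$ on $H_{*S}$, independent of all choices. The isomorphism (i) takes it to the multiplication in $H^*_S$.*

**2.2.1. Corollary.** *The $H^*_S$–module $H_{*S}$ is freely generated by the class of the one-vertex tree. The good monomials span $H^*_S$, and the standard relations span all linear relations between them.*

**Deduction of the Corollary.** The one-vertex tree goes to $1$, so the first assertion follows from (ii). The second restates (i).

The theorem is proved in 2.2.2–2.2.5.

**2.2.2. A basis of $A$.** Say that a pair $p$ *meets at* $v\in\tau$ if $v$ is the smallest member of $\tau$ containing $p$. In other words, the two labels of $p$ lie in different inputs of $v$. At every vertex some pair meets: take a white label in $v$ and any label in another input. For each $\tau$ and each $v\in\tau$, fix such a pair $p(\tau,v)$. We claim that *the elements*
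$$m(\tau)\prod_{v\in\tau}h_{p(\tau,v)}^{\,a_v},\qquad a_v\ge0,\tag{2.4}$$
*form a basis of $A$.*

Let $A_d$ be the sum of those summands in (1.3) for which $|\tau|\ge d$. This is a finite decreasing filtration of $A$ by ideals. The quotient $A_d/A_{d+1}$ is the direct sum of the $m(\tau)\,\mathbf k[l_v\mid v\in\tau]$ with $|\tau|=d$. On the summand of $\tau$, the variables $l_X$ with $X\notin\tau$ act by zero. So $h_{p(\tau,v)}$ acts there as
$$\sum_{w\in\tau,\ w\supset v}l_w .$$
These sums are obtained from the variables $l_v$ by a unitriangular substitution. Hence the monomials in them form a basis of $\mathbf k[l_v\mid v\in\tau]$, and the claim follows.

Let $Q$ be the span of the elements (2.4) with some $a_v>0$. We have shown that
$$A=\mathcal M_S\oplus Q.\tag{2.5}$$

**2.2.3. Standard relations.** Let $i,j,k,l$ be an allowed quadruple of labels on four different branches $I,J,K,L$ at a vertex $v$. Then in $A$ we have
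$$R_{ijkl}\,m(\tau)=r(\tau,v;I,J,K,L).\tag{2.6}$$
In fact, $l_\rho m(\tau)=0$ if $\rho$ does not break $\tau$. If $\rho$ breaks $\tau$ anywhere except at $v$, one of its parts lies on a single branch at $v$. That part contains at most one of the four labels, so $\epsilon(\rho;i,j,k,l)=0$. The partitions breaking $\tau$ at $v$ give (1.2).

From (2.6) and Lemma 1.4.1 we get $J_S\subset(h)$. We also get
$$(h_p-h_q)\,m(\tau)\in J_S\quad\text{if }p\text{ and }q\text{ meet at the same vertex }v\text{ of }\tau.\tag{2.7}$$
To see this, note that a cluster which contains $p$ and crosses no member of $\tau$ contains both inputs of $v$ met by $p$. So $h_pm(\tau)$ depends only on these two inputs. Select one label in each input, a white one when possible. We may assume that $p$ and $q$ consist of selected labels. By Lemma 1.4.1 (a), $h_p-h_q$ is then a sum of forms $R_{abc0}$ whose four labels lie on different branches at $v$, and (2.6) applies.

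**2.2.4. The ideal $(h)$.** We claim that
$$(h)=J_S\oplus Q.\tag{2.8}$$
The right hand side is contained in $(h)$, and the sum is direct by (2.5). By 2.2.2, the ideal $(h)$ is spanned by the products $h_{p_1}\cdots h_{p_n}m(\tau)$ with $n\ge1$. We show by induction on $n$ that they lie in $J_S+Q$.

Replace the $p_s$, one at a time, by the fixed pairs $p(\tau,v)$ meeting at the same vertices. The final product lies in $Q$. By (2.7), each replacement changes the product by an element of $J_S$ multiplied by $n-1$ of the forms $h_p$. For $n=1$ this change lies in $J_S$. For $n>1$ it lies in $J_S+Q$ by induction, since elements of $J_S$ are linear combinations of good monomials. This proves (2.8).

Now Lemma 1.4.1, (2.5) and (2.8) give part (i) of the theorem:
$$H^*_S=A/(h)=(\mathcal M_S\oplus Q)/(J_S\oplus Q)=H_{*S}.$$

**2.2.5. The action.** Transport the multiplication of $H^*_S$ to $H_{*S}$ by (i). This is an action, and it remains to see that it is given by (2.1)–(2.3). The first two formulas hold already in $A$.

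For the third, choose an allowed quadruple $i,j,k,l$ on the branches of $I,J,K,L$, and expand $R_{ijkl}m(\tau)=0$ as in 2.2.3. If $\rho$ breaks $\tau$ anywhere except at $e$, $v_1$ or $v_2$, one of its parts contains at most one of the four labels, and its coefficient is $0$. The partition $\sigma_e$ has coefficient $1$. If $\rho$ breaks $\tau$ at $v_1$ via $\alpha$, then $k$ and $l$ are both on the branch of $e_1$. So the coefficient is $1$ when $IJ\alpha e_1$, and $0$ otherwise. The vertex $v_2$ is symmetric. This is (2.3), for every choice of $I,J,K,L$. The theorem is proved. ∎

**2.3. Remark.** The same argument gives the additive presentation for any unimodular fan, mentioned in 0.2 (iii). Let $A$ be its face ring, and let $\Lambda$ be the module of global linear forms. For each cone $\tau$ and each ray $v$ of $\tau$, choose $\theta_{\tau,v}\in\Lambda$ restricting on $\tau$ to the variable of $v$. As in 2.2.2, the products $m(\tau)\prod_v\theta_{\tau,v}^{a_v}$ form a basis of $A$. Any element of $\Lambda$ is a linear combination of the $\theta_{\tau,v}$ plus a form $\theta$ vanishing on $\tau$. The induction of 2.2.4 now gives $\Lambda A=J\oplus Q$, where $J$ is spanned by the products $\theta\,m(\tau)$ with $\theta|_\tau=0$.

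## §3. Contractions of trees

**3.1. Notation.** Put $H^*(\tau)=\bigotimes_vH^*_{F_\tau(v)}$ and $H_*(\tau)=\bigotimes_vH_{*F_\tau(v)}$. A contraction $f:\tau'\to\tau$ exhibits $\tau'$ as the result of substituting trees for the vertices of $\tau$. By taking tensor products over these vertices, it suffices to define $f^*$ and $f_*$ when the target has one vertex.

**3.2. Theorem.** *Let $f$ contract all edges of $\tau$. There is a unique ring homomorphism $f^*:H^*_S\to H^*(\tau)$ with the following values:*

- *$f^*(l_\sigma)=0$ if $\sigma$ does not break $\tau$;*
- *$f^*(l_\sigma)=l_\alpha$, placed in the factor of $v$, if $\sigma$ breaks $\tau$ at $v$ via $\alpha$.*

*Substitution of trees for vertices defines $f_*:H_*(\tau)\to H_{*S}$, and $f_*(f^*(a)\,b)=a\,f_*(b)$. These maps make $H^*$ and $H_*$ functors on trees and contractions.*

**Proof.** The relation $R_{ijkl}$ used in 2.2.5 expresses $l_{\sigma_e}$ through generators which do not correspond to edges of $\tau$. So these generators suffice, and $f^*$ is unique.

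To construct it, root each $F_\tau(v)$ at the flag leading to $0$. Send $l_X$ to zero if $X$ crosses a member of $\tau$. Otherwise $X$ is a union of inputs of the smallest member $v$ containing it, and so defines a cluster $\bar X$ of $F_\tau(v)$. In this case send
$$l_X\mapsto l_{\bar X}-c_X .$$
Here $c_X=0$ unless $X\in\tau\setminus\{N\}$. In the latter case $X$ is an input of a vertex $w$, and $c_X=\sum l_Y$, summed over the clusters $Y$ of $F_\tau(w)$ containing that input.

Suppose that $X,Y$ cross each other but cross no member of $\tau$. Then neither belongs to $\tau$, they have the same vertex $v$, and $\bar X,\bar Y$ cross. So the quadratic relations are respected. Next, let $p$ meet at $v$. In the image of $h_p$, the terms $c_X$ cancel all terms coming from vertices $w\supsetneq v$. What remains is the form $h$ attached to the two inputs of $v$ met by $p$. By Lemma 1.4.1 we obtain $f^*$.

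Substitution takes standard relations to standard relations, so $f_*$ is well defined. It suffices to check the projection formula for $a=l_\sigma$, with $\sigma$ not an edge of $\tau$, and for $b$ a tensor product of trees. Both sides are then computed by the same one of the formulas (2.1)–(2.3), because these only alter a vertex or the two ends of an edge.

Finally, substitution is associative, and the two values prescribed for $f^*$ are preserved under composition of contractions. Together with uniqueness, this gives functoriality. ∎

## §4. $\mathcal L$–algebras and commutativity equations

**4.1. Correlators.** Let $T,F$ be free $\mathbf Z_2$–graded modules of finite rank. We write formulas for even arguments, with the usual sign rule understood. Following [LoMa2], 4.5, an *$\mathcal L$–algebra* on $(T,F)$ is a family of even maps
$$H_{*S}\otimes T^{\otimes B}\otimes F^{\otimes W}\to F,\qquad S=\{0\}\cup W\cup B,$$
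where $W$ is white and $B$ is black. These maps must be compatible with relabeling, and must turn the grafting of a root to a white tail into composition.

Denote by $\langle a_1\dots a_n\rangle f$ the value on the one-vertex tree, where $n\ge1$, $f\in F$, and each $a_s$ lies in $T$ or $F$. By linearity we get even supersymmetric maps $(T\oplus F)^{\otimes n}\to\operatorname{End}F$, the *top matrix correlators*.

**4.2. Theorem.** *(a) A family of even supersymmetric maps $\langle\ \dots\rangle$ comes from an $\mathcal L$–algebra if and only if, for all $n\ge 0$, $f,g\in F$ and $u,w,a_s\in T\oplus F$,*
$$\langle a_1\dots a_n f\rangle\,g=\langle a_1\dots a_n\,g\rangle f,\tag{4.1}$$
$$\sum_{P\sqcup P'=\{1,\dots,n\}}\big[\langle u\,a_P\rangle,\langle w\,a_{P'}\rangle\big]=0,\tag{4.2}$$
*where $a_P$ is the list of $a_s$ with $s\in P$. This $\mathcal L$–algebra is unique.*

*(b) Let $\mathbf Q\subset\mathbf k$. The series $\mathcal B(x)=\sum_{n\ge1}\langle x^n\rangle/n!$ identifies $\mathcal L$–algebras with the even $\operatorname{End}F$–valued formal series on $T\oplus F$, without constant term, which satisfy*
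$$d\mathcal B\wedge d\mathcal B=0,\qquad(\partial_f\mathcal B)\,g=(\partial_g\mathcal B)f\quad(f,g\in F).$$

**Proof.** (a) Supersymmetry and (4.1) say exactly that the maps attached to one-vertex trees are well defined and compatible with relabeling. Composition extends them uniquely to all $\mathcal M_S$.

The value on a standard relation at $v$ is a composition in which the place of $v$ is occupied by a relation $R$ for the set $F_\tau(v)$. So the extension kills all $J_S$ if and only if it kills all $R_{ijkl}$. By Lemma 1.4.1 (a), it suffices to take $R_{ijk0}$ with $j$ white. Put $u,f,w$ at $i,j,k$ respectively, and put $a_1,\dots,a_n$ at the remaining inputs. The two halves of this relation become
$$\sum\langle w\,a_{P'}\rangle\langle u\,a_P\rangle f\qquad\text{and}\qquad\sum\langle u\,a_P\rangle\langle w\,a_{P'}\rangle f .$$
Their equality is (4.2).

(b) We have $\partial_u\mathcal B=\sum_{n\ge0}\langle u\,x^n\rangle/n!$. By polarization, (4.1) is equivalent to the second equation, and (4.2) to $[\partial_u\mathcal B,\partial_w\mathcal B]=0$. The latter is the equation $d\mathcal B\wedge d\mathcal B=0$. ∎

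**4.2.1. Remark.** Condition (4.1) follows from the symmetry axiom in [LoMa2], 4.5.2. It is not listed in the converse statements 4.6.1 (ii) and 5.1.1 b) there, but it cannot be omitted. Take $T=0$, take $F$ even with basis $\Delta_1,\Delta_2$, and put $\mathcal B=x^1\cdot\mathrm{Id}$. Then $d\mathcal B\wedge d\mathcal B=0$, whereas $\langle\Delta_1\rangle\Delta_2=\Delta_2$ and $\langle\Delta_2\rangle\Delta_1=0$.

## References

[Am] O. Amini. *The combinatorial Chow ring of products of graphs.* Preprint arXiv:1610.05979.

[AmPi] O. Amini, M. Piquerez. *Hodge theory for tropical fans.* Preprint arXiv:2310.15367.

[BaSch] Y. Bae, J. Schmitt. *Chow rings of stacks of prestable curves II.* J. reine angew. Math., 800 (2023), 55–106.

[Br] M. Brion. *Equivariant Chow groups for torus actions.* Transformation Groups, 2 (1997), 225–267.

[Ce] Ö. Ceyhan. *Chow groups of the moduli spaces of weighted pointed stable curves of genus zero.* Adv. Math., 221 (2009), 1964–1978.

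[CHMR] R. Cavalieri, S. Hampe, H. Markwig, D. Ranganathan. *Moduli spaces of rational weighted stable curves and tropical geometry.* Forum Math. Sigma, 4 (2016), e9.

[FeYu] E. M. Feichtner, S. Yuzvinsky. *Chow rings of toric varieties defined by atomic lattices.* Inv. Math., 155 (2004), 515–536.

[FMSS] W. Fulton, R. MacPherson, F. Sottile, B. Sturmfels. *Intersection theory on spherical varieties.* J. Algebraic Geom., 4 (1995), 181–193.

[Ga] A. Garsia. *Combinatorial methods in the theory of Cohen–Macaulay rings.* Adv. Math., 38 (1980), 229–266.

[Ge] E. Getzler. *Operads and moduli spaces of genus 0 Riemann surfaces.* In: The Moduli Space of Curves, Progr. Math. 129, Birkhäuser, 1995, 199–230.

[Ke] S. Keel. *Intersection theory of moduli space of stable $N$–pointed curves of genus zero.* Trans. AMS, 330:2 (1992), 545–574.

[KiKl] B. Kind, P. Kleinschmidt. *Schälbare Cohen–Macaulay–Komplexe und ihre Parametrisierung.* Math. Z., 167 (1979), 173–179.

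[KKL] S. Kannan, D. Karp, S. Li. *Chow rings of heavy/light Hassett spaces via tropical geometry.* J. Combin. Theory Ser. A, 178 (2021). Preprint arXiv:1910.10883.

[KoMaK] M. Kontsevich, Yu. Manin (with Appendix by R. Kaufmann). *Quantum cohomology of a product.* Inv. Math., 124 (1996), 313–339.

[LoMa1] A. Losev, Yu. Manin. *New moduli spaces of pointed curves and pencils of flat connections.* Michigan Math. J., 48 (2000), 443–472.

[LoMa2] A. Losev, Yu. Manin. *Extended modular operad.* In: Frobenius Manifolds, Aspects of Math. E36, Vieweg, 2004, 181–211. Preprint math/0301003.

[Ma1] Yu. Manin. *Frobenius manifolds, quantum cohomology, and moduli spaces.* AMS Colloquium Publications, vol. 47, 1999.

[Ma2] Yu. Manin. *Moduli stacks $\overline L_{g,S}$.* Moscow Math. J., 4:1 (2004), 181–198.

[Ne] W. C. Newman. *Chow rings of moduli spaces of genus 0 curves with collisions.* Preprint arXiv:2601.16415.
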